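\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{prob*}{Open problem}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\spn}[1]{\langle#1\rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
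\newcommand{\ra}{\rightarrow}
\newcommand{\mv}{\rightsquigarrow}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Nonsingular derivations and solvability]{Nonsingular derivations and solvability of modular Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B40, 17B50; Secondary 17B30}

\begin{abstract}
We prove an optimal form of Jacobson's theorem on nonsingular derivations for finite-dimensional
Lie algebras of any prime characteristic $p$. A Lie algebra with such a derivation is solvable
unless the eigenvalues include all nonzero elements of a plane over $\F_p$. For every set of
eigenvalues without such a plane we find the exact maximum of the nilpotent length.
As a consequence we determine the orders of periodic derivations of non-solvable Lie algebras,
which answers a question of Burde and Moens. For odd $p$ we also describe the eigenvalues in
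the simple case. The classification of simple Lie algebras is not used.
\end{abstract}

\maketitle

\section{Introduction}

All Lie algebras in this paper are finite-dimensional. In characteristic zero, a Lie algebra
with a nonsingular derivation is nilpotent, by a theorem of Jacobson \cite{JAC}. Much more is
known if the derivation is {\it periodic}, that is, of finite order. A nonabelian Lie algebra
can then only occur if six divides the order \cite{KK}, and Burde and Moens \cite{BM1} have shown
that the complex Lie algebras in question are exactly the hexagonally graded ones. In particular
their nilpotency class is at most two.

In characteristic $p>0$ Jacobson's theorem is false, and the natural problem is to find out which
restrictions on the eigenvalues save it. For nilpotency the answer is known. A set $X$ of nonzero
eigenvalues forces nilpotency if and only if it contains no progression $\be+\F_p\al$ with
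$\al\in X$, see \cite{BM2} and, for roots of unity, \cite{SHA,MA2}. Motivated by coclass theory,
Shalev \cite{SHA} asked for the set $\CN_p$ of orders of periodic derivations of non-nilpotent Lie
algebras, and this set was studied in detail by Mattarei \cite{MA1,MA2,MA3}. Lima and Schneider
\cite{LS} obtained nilpotency for solvable Lie algebras under restrictions on the derived
series. At the other extreme, Benkart, Kostrikin and Kuznetsov \cite{BKK} determined the simple Lie
algebras with a nonsingular derivation for $p>7$, relying on the classification of simple modular Lie
algebras. At the end of section $3$ of \cite{BM2}, Burde and Moens ask for the orders which occur
for {\it non-solvable} Lie algebras, and whether they form a proper subset of $\CN_p$.

We solve this problem for arbitrary sets of eigenvalues and for all primes $p$. Our main result,
theorem \ref{main}, says that there is only one obstruction to solvability. If a non-solvable Lie
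algebra has a nonsingular derivation, then the eigenvalues include all $p^2-1$ nonzero elements of
a two-dimensional vector space over $\F_p$. Conversely, every such punctured plane is the spectrum
of a derivation of a simple Lie algebra. If a set $X$ contains no punctured plane, then the largest
nilpotent length of a Lie algebra with eigenvalues in $X$ is the largest $s$ such that
\[
\al_j+\F_p\al_1+\cdots+\F_p\al_{j-1}\subseteq X \qquad (1\le j\le s)
\]
for suitable $\al_1,\ldots,\al_s$. The known nilpotency criterion is the case $s=1$.

It follows that $n$ is the order of a periodic derivation of a non-solvable Lie algebra if and only if
$n\in\CN_p$ and $p-1$ divides $n$. So in odd characteristic a periodic derivation of odd order
forces solvability. In the last section we show, for odd $p$, that the eigenvalues of a nonsingular
derivation of a simple Lie algebra fill their $\F_p$-span, with constant multiplicity, outside
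a subspace of codimension at least two.

For large $p$ one could approach the statements on non-solvable and simple Lie algebras through
\cite{BKK}. No classification is available for $p=3$, and the classification says nothing about
nilpotent length. Our proof is elementary and treats all primes together. We show that
non-nilpotent root vectors give rise to transvections which preserve the dimensions of the root
spaces. The main step is proposition \ref{key}, which passes from a non-nilpotent commutator to
further transvections. It uses toral switching, a technique due to Winter \cite{WIN}.
Linear groups acting on the weights of a torus have been used before as a substitute for the Weyl
group, see in particular the toral stabilizers in \cite{BFS}.

\section{Planes and staircases}

Solvability and the lower central series are compatible with field extensions. Hence we work over
an algebraically closed field $K$ of characteristic $p>0$. Angle brackets always denote the span
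over $\F_p$. The {\it nilpotent length} of a solvable Lie algebra $\Lg$ is the least $s$ for which
there are ideals $\Lg=I_0\supseteq I_1\supseteq\cdots\supseteq I_s=0$ with all
quotients $I_i/I_{i+1}$ nilpotent.

\begin{defi}
Let $X$ be a finite set of nonzero elements in a vector space over $\F_p$.
A {\it punctured plane} in $X$ is a subset $P\setminus\{0\}\subseteq X$, where $P$ is a subspace of
dimension two. A {\it staircase} of length $s$ in $X$ is a sequence $\al_1,\ldots,\al_s$ such that
\[
\al_j+\spn{\al_1,\ldots,\al_{j-1}}\subseteq X \quad\text{for all } 1\le j\le s.
\]
We write $h(X)$ for the largest length of a staircase in $X$.
\end{defi}

The members of a staircase are linearly independent, because $0\notin X$. Therefore
\begin{equation}\label{count}
\abs{X}\ge 1+p+\cdots+p^{h(X)-1}.
\end{equation}
Both configurations come from Lie algebras. The first example belongs to the family
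constructed by Albert and Frank \cite{AF} and Block \cite{BL}.

\begin{ex}\label{block}
Let $P\subseteq K$ be a two-dimensional $\F_p$-subspace. There is a simple Lie algebra
of dimension $p^2-1$ with a semisimple derivation whose set of eigenvalues is $P\setminus\{0\}$.
\end{ex}

Choose a nonzero alternating form $\om\colon P\times P\ra\F_p$. Take a basis $e_\al$, where
$0\neq\al\in P$, and put
\[
[e_\al,e_\be]=\om(\al,\be)e_{\al+\be},\qquad D(e_\al)=\al e_\al .
\]
The bracket is zero for $\al+\be=0$. The Jacobi identity follows by expanding
$\om(\al,\be)\om(\al+\be,\ga)$ and its cyclic permutations, and $D$ is a derivation. We have
$(\ad e_\al)^p(e_\be)=\om(\al,\be)e_\be$. These operators separate the basis vectors, so a nonzero
ideal contains some $e_\be$. It then contains all $e_\ga$ with $\ga\notin\spn{\be}$. Repeating this
step with one such $\ga$, we see that it contains every basis vector.

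\begin{ex}\label{stair}
Let $\al_1,\ldots,\al_s$ be a staircase in a finite set $X\subseteq K^\times$. There is a solvable Lie
algebra of nilpotent length $s$ with a semisimple derivation whose eigenvalues lie in $X$.
\end{ex}

Consider the group algebra of $\F_p^{s+1}$, with basis $z^\ga$, and its derivations
$\partial_k(z^\ga)=\ga_kz^\ga$. For $1\le k\le s$ let $V_k$ be spanned by the derivations
$z^\ga\partial_{k+1}$ with $\ga_k=1$ and $\ga_i=0$ for all $i>k$. For such basis elements of $V_k$ and
$V_l$ with $k\le l$ we have
\[
[z^\ga\partial_{k+1},z^\de\partial_{l+1}]=\de_{k+1}z^{\ga+\de}\partial_{l+1}.
\]
Hence $[V_k,V_k]=0$, $[V_k,V_l]\subseteq V_l$ for $k<l$, and $[V_{l-1},V_l]=V_l$. So
$\Lg=V_1\oplus\cdots\oplus V_s$ is a Lie algebra of nilpotent length at most $s$. If a subalgebra contains
$V_k,\ldots,V_s$, then every term of its lower central series contains $V_{k+1},\ldots,V_s$.
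Thus the nilpotent length equals $s$. The commutator with $\sum_{i\le s}\al_i\partial_i$ is a derivation of $\Lg$,
and its eigenvalue on $z^\ga\partial_{k+1}$ is $\sum_{i\le s}\ga_i\al_i\in X$. \\[0.2cm]
We will prove that these examples account for everything the eigenvalues allow.

\begin{thm}\label{main}
Let $X$ be a finite subset of $K^\times$.
\begin{itemize}
\item[(1)] If $X$ contains a punctured plane, then there is a simple Lie algebra with a derivation
whose eigenvalues lie in $X$.
\item[(2)] If $X$ contains no punctured plane, then every Lie algebra with a derivation whose
eigenvalues lie in $X$ is solvable, of nilpotent length at most $h(X)$. This bound is attained.
\end{itemize}
\end{thm}

Part $(1)$ and the last assertion of $(2)$ are the two examples. The rest is proved in
section \ref{solv}.

\section{Tori}

In this and the following two sections, $\Lg\neq 0$ is a Lie algebra with a nonsingular derivation $D$.
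We use two results of Jacobson, see \cite[Chapters II and V]{JB}.
\begin{itemize}
\item[(J1)] If a set of nilpotent endomorphisms of a finite-dimensional vector space is closed under
commutators, then it generates a nilpotent associative algebra.
\item[(J2)] In an associative algebra over $K$, the difference
$(x_1+\cdots+x_k)^p-(x_1^p+\cdots+x_k^p)$ is a homogeneous Lie polynomial of degree $p$ in
$x_1,\ldots,x_k$.
\end{itemize}

Recall that $\Der(\Lg)$ is closed under $p$-th powers. The semisimple part of a derivation $\de$
is a linear combination of the $\de^{p^i}$, and $\de^{p^m}$ is semisimple for large $m$. A {\it torus}
is a commutative subspace $T\subseteq\Der(\Lg)$ which is closed under $p$-th powers and consists of
semisimple elements. It has a basis of {\it toral} elements, that is, of elements with $t^p=t$, see
\cite[Chapter 1]{STR}. Put
\[
A=A(T)=\{c\in T^*\mid c(t^p)=c(t)^p \text{ for all } t\in T\}.
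\]
This is a vector space over $\F_p$ of dimension $\dim_KT$, and evaluation identifies the toral
elements of $T$ with $\Hom(A,\F_p)$. The weight spaces give a grading
$\Lg=\bigoplus_{c\in A}\Lg_c$. We write
\[
d(c)=\dim\Lg_c,\qquad R=\{c\in A\mid d(c)\neq 0\}.
\]
The set $R$ spans $A$, since $T$ acts faithfully. For $S\subseteq A$ we put
$\Lg_S=\bigoplus_{c\in S}\Lg_c$.

We will have to replace tori by others which no longer commute with $D$. The following
definition retains the information about $D$ that we need.

\begin{defi}
A torus $T$ {\it covers} $D$, if there is an $\F_p$-linear map $\pi\colon A\ra K$ such that, for every
$\la\in K$, the generalized $\la$-eigenspace of $D$ has dimension $\sum_{\pi(c)=\la}d(c)$.
It is {\it optimal}, if it has the largest dimension among all tori covering $D$.
\end{defi}

The torus generated by the semisimple part $D_s$ covers $D$, with $\pi(c)=c(D_s)$. So optimal tori
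exist. Every torus containing a cover is a cover, so optimal tori are maximal tori of $\Der(\Lg)$.
From now on we fix an optimal torus $T$ and a map $\pi$. Then $\pi(R)$ is the set of eigenvalues
of $D$. In particular $\Lg_0=0$.

Let $u\in\Lg_a$. The derivation $(\ad u)^p$ commutes with $T$, because $pa=0$. By maximality its
semisimple part lies in $T$. We denote this semisimple part by $\si(u)$. Thus $c(\si(u))$ is the only
eigenvalue of $(\ad u)^p$ on $\Lg_c$.

\begin{lem}\label{sigma}
The following statements hold.
\begin{itemize}
\item[(1)] The derivations $(\ad u)^p$, with $u$ homogeneous, commute with each other.
\item[(2)] For $u,v\in\Lg_a$ and $\la\in K$ we have $\si(u+v)=\si(u)+\si(v)$, $\si(\la u)=\la^p\si(u)$
and $a(\si(u))=0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $u,v$ be homogeneous and $\de=(\ad u)^p$. Since $\de$ preserves the weight spaces, we have
\[
[\de,(\ad v)^p]=\ad\bigl((\ad v)^{p-1}(\de v)\bigr)\in\ad(\Lg_0)=0 .
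\]
This is $(1)$. For $u,v\in\Lg_a$, a Lie polynomial of degree $p$ in $u,v$ lies in $\Lg_0=0$. So
$(\ad(u+v))^p=(\ad u)^p+(\ad v)^p$ by (J2), and $\si$ is additive by $(1)$. The second formula is
clear, and the third one follows from $(\ad u)^p(u)=0$.
\end{proof}

The next lemma is Winter's toral switching \cite{WIN}, in the form that we need. We include the short proof.
Let $b\in A$ be nonzero and $y\in\Lg_b$. Choose a toral element $t\in T$ with $b(t)=1$, and put
$T_b=\ker b\subseteq T$. Choose $m\ge 1$ such that $s=(\ad y)^{p^m}$ is semisimple. Then
$s=\si(y)^{p^{m-1}}\in T_b$. Define
\begin{equation}\label{switchdef}
Y=\sum_{i=0}^{m-1}(\ad y)^{p^i},\qquad t'=t+Y,\qquad T'=Kt'+T_b .
\end{equation}
Objects defined by means of $T'$ will carry a prime.

\begin{lem}\label{switch}
The space $T'$ is an optimal torus. There is an $\F_p$-linear isomorphism $A\ra A'$, $e\mapsto e'$,
with $d'(e')=d(e)$ and $e'|_{T_b}=e|_{T_b}$ for all $e\in A$, and with $e'(t')=e(t)$ whenever
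$e(\si(y))=0$.
\end{lem}

\begin{proof}
The space $T_b$ commutes with $\ad y$, so $T'$ is commutative. We have
$[t,\ad y]=[t',\ad y]=\ad y$. In particular $t'\notin T_b$, for either $\ad y\neq0$ or $t'=t$.
The relation $[t,\ad y]=\ad y$ gives $(t+\ad y)^p=t+(\ad y)^p+\ad y$, and the remaining summands of $Y$
commute with $t$ and $\ad y$. Hence
\[
(t')^p=t'+s .
\]
On each eigenspace of $s$, the operator $t'$ therefore satisfies a separable polynomial. So $T'$ is a
torus, of the same dimension as $T$.

Choose an $\F_p$-linear map $\rho\colon K\ra K$ with $\rho(\la)^p-\rho(\la)=\la$ for all $\la$.
For $e\in A$ define $e'\in A'$ by
\[
e'|_{T_b}=e|_{T_b},\qquad e'(t')=e(t)+\rho(e(s)).
\]
This map is linear and injective, hence bijective. It remains to compare dimensions. The space
$S=\Lg_{e+\spn{b}}$ is a weight space for $T_b$, and it is also the sum of the spaces $\Lg'_{(e+kb)'}$ with
$k\in\F_p$. The operator $s$ acts on $S$ as the scalar $e(s)$.

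If $e(s)=0$, then $\ad y$ is nilpotent on $S$. Both $t$ and $t'$ preserve the subspaces
$(\ad y)^i(S)$, and they agree on the successive quotients. So they have the same eigenvalues on $S$,
with the same multiplicities. If $e(s)\neq0$, then $\ad y$ is invertible on $S$. It permutes the $p$
eigenspaces of $t$ cyclically, and likewise those of $t'$. So all of them have dimension
$\dim(S)/p$. In both cases $d'(e')=d(e)$. Hence $T'$ covers $D$, by means of $e'\mapsto\pi(e)$, and
is optimal.
\end{proof}

\section{Transvections}

For $a\in A$ and $\phi\in\Hom(A,\F_p)$ with $\phi(a)=0$, consider the transvection
\[
\tau_{a,\phi}\colon A\ra A,\qquad e\mapsto e+\phi(e)a .
\]

\begin{defi}
Let $\Sigma$ be the set of pairs $(a,\phi)$ with $a\in R$, $\phi\neq0$ and $\phi(a)=0$, such that
$d\circ\tau_{a,\phi}=d$. For $a,c\in A$ we say that $a$ {\it moves} $c$, and write $a\mv c$, if there is a pair
$(a,\phi)\in\Sigma$ with $\phi(c)\neq0$.
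\end{defi}

This relation depends only on the function $d$. So in the situation of lemma \ref{switch} we have
$a\mv c$ if and only if $a'\mv c'$.

\begin{lem}\label{move}
Let $u\in\Lg_a$ and $c\in A$. If $c(\si(u))\neq0$, then $a\mv c$.
\end{lem}

\begin{proof}
Let $T_u\subseteq T$ be the torus generated by $\si(u)$. An element of $A$ vanishes on $T_u$ if and
only if it vanishes at $\si(u)$. Hence there is a toral element $t\in T_u$ with $c(t)\neq0$, and
$a(t)=0$ by lemma \ref{sigma}. Put $\phi(e)=e(t)$. If $\phi(e)\neq0$, then $e(\si(u))\neq0$, so that
$\ad u\colon\Lg_e\ra\Lg_{e+a}$ is injective. The same applies to $e+a,e+2a,\ldots$, and we obtain
\[
d(e)\le d(e+a)\le\cdots\le d(e+pa)=d(e).
\]
Thus $(a,\phi)\in\Sigma$.
\end{proof}

The following proposition is the main step. It says that a commutator cannot be non-nilpotent
on a weight space without producing transvections in further directions.

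\begin{prop}\label{key}
Let $a,b,c\in A$ with $b\neq0$. Suppose that, for all $k\in\F_p^\times$, the element $kb$ moves neither $a$
nor $c$, and the element $a+kb$ does not move $c$. Then
\[
c(\si([y,z]))=0\quad\text{for all } y\in\Lg_b,\ z\in\Lg_{a-b}.
\]
\end{prop}

\begin{proof}
We may assume that $c\neq0$. Fix $y\in\Lg_b$, and define $t$, $s$, $Y$, $t'$ and $T'$ as in
\eqref{switchdef}. Put $\Ln=\Lg_{\spn{b}}$ and $W=\Lg_{a+\spn{b}}$. For $w=\sum_kw_k\in W$ with
$w_k\in\Lg_{a+kb}$ define
\[
f(w)=\sum_{k\in\F_p}c(\si(w_k)).
\]
By lemma \ref{sigma}, the map $f$ is additive and $f(\la w)=\la^pf(w)$. So $W_0=\ker f$ is a subspace of $W$.
By lemma \ref{move} and the hypothesis, $W_0$ contains $\Lg_{a+kb}$ for all $k\neq0$. In particular
$z\in W_0$. We have to show that $[y,z]\in W_0$. \\[0.2cm]
{\it Step 1: a module on which $\Ln$ acts nilpotently.}
Since $R$ spans $A$, some tensor power $M$ of $\Lg$ has a nonzero weight space $M_c$. The action of
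$\Der(\Lg)$ on $M$ respects $p$-th powers, and hence semisimple and nilpotent parts. Let
\[
E=\bigoplus_{e\in\spn{a,b,c}}M_e .
\]
For a homogeneous element $u\in\Ln$, the forms $a$ and $c$ vanish at $\si(u)$ by lemma \ref{move}, and so
does $b$ by lemma \ref{sigma}. Hence $u$ acts nilpotently on $E$. By (J1), the filtration
$E\supseteq\Ln E\supseteq\Ln^2E\supseteq\cdots$ reaches zero. It is invariant under $T$, under
$\Ln$, and under all $(\ad v)^p$ with $v$ homogeneous. Let $\gr E$ be the associated graded space.

The algebra $\Ln$ acts as zero on $\gr E$. So $Y$ acts as zero, and $t'$ acts in the same way as $t$.
Since $c(\si(y))=0$, we have $c'(t')=c(t)$. Therefore the nonzero space $(\gr E)_c$ is also the
$T'$-weight space of $\gr E$ for the weight $c'$. \\[0.2cm]
{\it Step 2: the map $f$ on the new root vectors.}
The space $W$ is the sum of the $T'$-weight spaces $\Lg'_{(a+kb)'}$ with $k\in\F_p$. Let $w$ belong to one of them.
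We claim that
\begin{equation}\label{same}
c'(\si'(w))=f(w).
\end{equation}
Decompose $w=\sum_kw_k$ with respect to $T$. A commutator of $p$ elements of $W$ lies in $\Ln$. So (J2)
gives
\[
(\ad w)^p=\sum_{k\in\F_p}(\ad w_k)^p+\ad\ell\qquad\text{with }\ell\in\Ln .
\]
This derivation preserves the filtration of $E$, and it acts on $\gr E$ as $\sum_k(\ad w_k)^p$. The
summands commute, by lemma \ref{sigma}. Hence the only eigenvalue of $(\ad w)^p$ on $(\gr E)_c$ is $f(w)$.
On the other hand, this is the $T'$-weight space for $c'$, on which the only eigenvalue of $(\ad w)^p$ is
$c'(\si'(w))$. This proves \eqref{same}.

Now let $k\neq0$. As $a+kb$ does not move $c$, the element $(a+kb)'$ does not move $c'$. Lemma \ref{move},
applied to the optimal torus $T'$, and \eqref{same} show that $\Lg'_{(a+kb)'}\subseteq W_0$. \\[0.2cm]
{\it Step 3: invariance of $W_0$.}
The subspace $W_0$ contains all $T$-weight spaces of $W$ with at most one exception, so it is invariant under $T$.
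By step $2$ the same holds for $T'$. Hence $W_0$ is invariant under $Y=t'-t$, and then under
\[
Y-Y^p=\ad y-s .
\]
But $s$ is zero on $W$, because $a$ and $b$ vanish at $\si(y)$. Thus $[y,W_0]\subseteq W_0$, and
$[y,z]\in W_0$.
\end{proof}

For a subspace $B\subseteq A$ we denote by $I(B)$ the ideal of $\Lg$ generated by
$Q=\Lg_{A\setminus B}$. Since $\Lg=\Lg_B\oplus Q$ and $[\Lg_B,Q]\subseteq Q$, we have $I(B)=Q+[Q,Q]$.

\begin{cor}\label{ideal}
Let $B\subseteq C\subseteq A$ be subspaces such that no element outside $B$ moves an element of $C$.
Then $c(\si(u))=0$ for all $c\in C$ and all homogeneous $u\in I(B)$.
\end{cor}

\begin{proof}
Let $u$ have weight $a$. If $a\notin B$, the claim is lemma \ref{move}. If $a\in B$, then $u$ is a sum of
commutators $[y,z]$ with $y\in\Lg_b$, $z\in\Lg_{a-b}$ and $b\notin B$. For $k\neq0$ the elements $kb$ and
$a+kb$ lie outside $B$, while $a$ and $c$ lie in $C$. So proposition \ref{key} applies to every summand,
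and $\si$ is additive on $\Lg_a$.
\end{proof}

\section{Solvability and nilpotent length}\label{solv}

Planes and staircases arise from the usual commutator relations between transvections.

\begin{lem}\label{pair}
Let $(a,\phi),(b,\psi)\in\Sigma$ with $\psi(a)\neq0$.
\begin{itemize}
\item[(1)] If $\phi(b)\neq0$, then $\spn{a,b}\setminus\{0\}$ is a punctured plane in $R$.
\item[(2)] If $\phi(b)=0$, then $(b,\phi)\in\Sigma$.
\end{itemize}
\end{lem}

\begin{proof}
The elements $a$ and $b$ are linearly independent, since $\psi(a)\neq0=\psi(b)$ and $b\neq0$. In case $(1)$ the two
transvections preserve $\spn{a,b}$, and they act on it by an upper and a lower unitriangular matrix different from
the identity. These generate $SL_2(\F_p)$, which is transitive on the nonzero vectors. So $d$ takes the
value $d(a)\neq0$ on all of them. In case $(2)$ we have
\[
\tau_{b,\psi}\,\tau_{a,\phi}\,\tau_{b,\psi}^{-1}\,\tau_{a,\phi}^{-1}=\tau_{\psi(a)b,\phi},
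\]
and $\tau_{b,\phi}$ is a power of this map.
\end{proof}

\begin{lem}\label{chain}
Suppose that $R$ contains no punctured plane. If $a_1,\ldots,a_r\in R$ satisfy
$a_1\mv a_2\mv\cdots\mv a_r$, then they form a staircase in $R$.
\end{lem}

\begin{proof}
Let $2\le j\le r$, and choose $(a_{j-1},\phi)\in\Sigma$ with $\phi(a_j)\neq0$. Case $(1)$ of lemma \ref{pair}
cannot occur. So $(a_i,\phi)\in\Sigma$ and $a_{i-1}\mv a_i$ imply that $(a_{i-1},\phi)\in\Sigma$.
Hence $(a_i,\phi)\in\Sigma$ for all $i<j$. Products of the corresponding transvections take $a_j$ to
every element of $a_j+\spn{a_1,\ldots,a_{j-1}}$. So this set is contained in $R$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Suppose that $X$ contains no punctured plane, and that the eigenvalues of $D$ lie in $X$. Put $h=h(X)$.
We have $\pi(R)\subseteq X$ and $0\notin X$. Hence $\pi$ would map a punctured plane in $R$ injectively to a punctured
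plane in $X$, and it maps staircases in $R$ to staircases in $X$. So $R$ contains no punctured plane, and
$h(R)\le h$.

Define subspaces of $A$ by $A_0=0$ and
\[
A_{i+1}=\bigcap\,\{\ker\phi\mid(a,\phi)\in\Sigma,\ a\notin A_i\},
\]
where an empty intersection means $A$. Thus $A_{i+1}$ consists of the elements which are not moved by any
element outside $A_i$. By induction we have $A_i\subseteq A_{i+1}$.

We claim that $R\subseteq A_h$. Otherwise there is some $a_{h+1}\in R\setminus A_h$. For $i=h,\ldots,1$ we can then choose
$a_i\in R\setminus A_{i-1}$ with $a_i\mv a_{i+1}$. By lemma \ref{chain} this gives a staircase of length $h+1$ in
$R$, which is impossible.

The ideals $I_i=I(A_i)$ therefore form a chain
\[
\Lg=I_0\supseteq I_1\supseteq\cdots\supseteq I_h=0 .
\]
They are graded, and all weights of $I_i/I_{i+1}$ lie in $A_{i+1}$. Apply corollary \ref{ideal} with
$B=A_i$ and $C=A_{i+1}$. It shows that every homogeneous element of $I_i$ acts nilpotently on $I_i/I_{i+1}$.
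By (J1) this quotient is nilpotent. So $\Lg$ is solvable of nilpotent length at most $h$.
\end{proof}

The theorem can be read as a statement on derivations satisfying a polynomial identity, in the setting of
\cite{BM2}.

\begin{cor}
Let $r\in K[t]$ with $r(0)\neq0$. Then all Lie algebras with a derivation $D$ satisfying $r(D)=0$ are solvable
if and only if the set of roots of $r$ contains no punctured plane. In this case their nilpotent length is at most
\[
\log_p\bigl((p-1)\deg(r)+1\bigr).
\]
\end{cor}

\begin{proof}
This follows from theorem \ref{main} and \eqref{count}. The derivation in example \ref{block} is semisimple,
so it satisfies every polynomial which vanishes on its eigenvalues.
\end{proof}

\begin{cor}
A Lie algebra with a nonsingular derivation having fewer than $p^2-1$ distinct eigenvalues is solvable, of nilpotent length at most two.
The least dimension of a non-solvable Lie algebra with a nonsingular derivation is $p^2-1$.
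\end{cor}

\begin{rem}
In characteristic $p$, a grading by an elementary abelian $p$-group can be realized as the eigenspace
decomposition of a derivation, by embedding the span of the support into $K$. So theorem \ref{main} also holds
for such gradings, with $X$ a finite subset of the group which does not contain $0$.
\end{rem}

\section{Periodic derivations}

Let $\mu_n=\{\al\in K\mid\al^n=1\}$. By the work of Shalev \cite{SHA} and Mattarei
\cite[Theorem 2.1]{MA2}, the orders of periodic derivations of non-nilpotent Lie algebras of characteristic $p$ form
the set
\[
\CN_p=\{n\ge1\mid\al+\F_p\subseteq\mu_n\text{ for some }\al\in K\}.
\]
We can now answer the question from \cite{BM2}.

\begin{thm}\label{orders}
For a positive integer $n$ the following statements are equivalent.
\begin{itemize}
\item[(1)] There is a non-solvable Lie algebra over $K$ with a periodic derivation of order $n$.
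\item[(2)] The set $\mu_n$ contains a punctured plane.
\item[(3)] We have $n\in\CN_p$, and $p-1$ divides $n$.
\end{itemize}
\end{thm}

\begin{proof}
Theorem \ref{main} shows that $(1)$ implies $(2)$. If $(2)$ holds, then example \ref{block} provides a simple Lie
algebra with a derivation satisfying $D^n=\id$. Add the abelian Lie algebra $K^n$ as a direct summand, and let $D$ permute its basis
cyclically. Then $D$ has order exactly $n$, which gives $(1)$.

Suppose that $\spn{\be,\ga}\setminus\{0\}$ is a punctured plane in $\mu_n$. Dividing by $\be$ we find that the group $\mu_n$
contains $\F_p^\times$ and $\ga/\be+\F_p$. This is $(3)$. Conversely, if $\mu_n$ contains $\F_p^\times$ and
$\al+\F_p$, then $\al\notin\F_p$, and $\mu_n$ contains $\spn{1,\al}\setminus\{0\}$.
\end{proof}

\begin{cor}
Let $\Lg$ be a Lie algebra of characteristic $p$ with a periodic derivation whose order is not divisible by $p-1$.
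Then $\Lg$ is solvable. In particular, a Lie algebra of odd characteristic with a periodic derivation of odd order
is solvable.
\end{cor}

For $p=2$ the two sets of orders coincide. The first case is $n=3$, where the eigenvalues $1,\om,\om^2$ of the
generators in a hexagonal grading \cite{BM1} turn into the punctured plane $\F_4^\times$.
For all other primes the sets are different.

\begin{ex}
Let $p$ be odd and $n=(p^p-1)/(p-1)$. Then there are non-nilpotent Lie algebras with a periodic derivation of order
$n$, and all of them are solvable.
\end{ex}

It is known that $n\in\CN_p$, see \cite{SHA,MA1}. Indeed, the roots of $t^p-t-1$ form a coset $\al+\F_p$, and each
of them has norm $1$ in $\F_{p^p}/\F_p$. On the other hand $n\equiv1\bmod p-1$. For $p=3$ this means that the order $13$
forces solvability, whereas the order $26$ does not.

\section{Simple Lie algebras}

For simple Lie algebras of odd characteristic the transvections give much more than a single plane. We need a
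theorem of McLaughlin \cite{MCL}: if $p$ is odd and $V$ is a vector space over $\F_p$ of finite dimension at least
two, then an irreducible subgroup of $SL(V)$ generated by transvections is either $SL(V)$, or $Sp(V)$ for a
nondegenerate alternating form.

\begin{thm}\label{simple}
Let $\Lg$ be a simple Lie algebra of characteristic $p>2$, and let $D$ be a nonsingular derivation of $\Lg$.
Denote by $V$ the $\F_p$-span of the eigenvalues of $D$. Then there is a subspace $U\subseteq V$ of codimension at least two,
such that all elements of $V\setminus U$ are eigenvalues of $D$, and all of them have the same algebraic multiplicity.
\end{thm}

\begin{proof}
We keep the optimal torus $T$ and the notation of the previous sections. Let $N$ be the group generated by the
$\tau_{a,\phi}$ with $(a,\phi)\in\Sigma$. It preserves $d$. \\[0.2cm]
{\it Step 1: a unique maximal invariant subspace.}
Let $A_*$ be the subspace of all $c\in A$ which vanish at $\si(u)$ for every homogeneous $u$. By (J1) we have $A_*\neq A$,
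since $\Lg$ is not nilpotent. Let $B$ be a proper $N$-invariant subspace of $A$. If $a\mv c$ and $c\in B$, then $a\in B$.
Moreover $I(B)=\Lg$, because $R$ spans $A$ and $\Lg$ is simple. Corollary \ref{ideal} with $C=B$ gives
$B\subseteq A_*$. So the sum of all proper invariant subspaces is again proper. From now on we denote this sum by $B$,
and we write a bar for images in $\bar A=A/B$. The group $N$ acts irreducibly on $\bar A$.

Let $\Sigma_1$ be the set of pairs $(a,\phi)\in\Sigma$ with $a\notin B$, and call these elements $a$ {\it directions}.
If $\Sigma_1$ were empty, then corollary \ref{ideal} with $C=A$ would give $A_*=A$. So $\Sigma_1$ is not empty.
For $(a,\phi)\in\Sigma_1$ we have $\phi(B)=0$, and $\tau_{a,\phi}$ induces a nontrivial transvection of $\bar A$. In
particular $\dim\bar A\ge2$. The other pairs in $\Sigma$ act trivially on $\bar A$. By McLaughlin's theorem, $N$
induces $SL(\bar A)$ or $Sp(\bar A)$. In both groups the subgroups generated by single nontrivial transvections are conjugate.
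As $\Sigma_1$ is stable under $N$, each of these subgroups is induced by a pair in $\Sigma_1$. Finally,
the directions span an invariant subspace not contained in $B$, so they span $A$. \\[0.2cm]
{\it Step 2: adding a direction.}
Write $e\sim e_1$ if $e$ and $e_1$ lie in the same $N$-orbit. Let $(a,\phi)\in\Sigma_1$ and $\la\in\F_p$. We claim that
$e\sim e+\la a$, provided that both elements lie outside $B$. This is clear if $\phi(e)\neq0$. Suppose that $\phi(e)=0$.
There is a pair $(b,\psi)\in\Sigma_1$ with
\[
\psi(e)\neq0,\qquad\psi(e+\la a)\neq0,\qquad\phi(b)\neq0 .
\]
To see this, recall that a vector space over $\F_p$ is not a union of three proper subspaces if $p>2$. In the
symplectic case, the three conditions ask that $\bar b$ avoids three hyperplanes. In the linear case, choose $\psi\in\Hom(\bar A,\F_p)$
outside $\spn{\phi}$ and outside the annihilators of $\bar e$ and $\bar e+\la\bar a$, and then choose
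$\bar b\in\ker\psi\setminus\ker\phi$. Using powers of $\tau_{b,\psi}$, $\tau_{a,\phi}$ and $\tau_{b,\psi}$ in turn, we obtain
\[
e\sim e+b\sim e+b+\la a\sim e+\la a .
\]
{\it Step 3: transitivity.}
Let $e$ and $e+v$ lie outside $B$, and write $v=v_1+\cdots+v_k$ as a sum of multiples of directions. We show that
$e\sim e+v$ by induction on $k$, the case $k=0$ being trivial. If $e+v_i\notin B$ for some $i$, then $e\sim e+v_i$ by step $2$, and the induction
hypothesis applies. Otherwise $\bar v_i=-\bar e$ for all $i$. Choose a direction $b$ with $\bar b\notin\spn{\bar e}$.
Then step $2$ gives
\[
e\sim e+b\sim e+b+v_1\sim\cdots\sim e+b+v\sim e+v .
\]
So $N$ is transitive on $A\setminus B$. Hence $d$ is constant on this set, and the constant is nonzero because directions
belong to $R$.

We have $V=\pi(A)$. Put $U=\pi(B)$. The map $\pi$ does not vanish anywhere on $A\setminus B\subseteq R$, so that $\ker\pi\subseteq B$.
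Therefore $V/U\cong\bar A$ and $\pi^{-1}(V\setminus U)=A\setminus B$. All fibres of $\pi$ over $V$ have the same size, and the claim
follows from the definition of a cover.
\end{proof}

\begin{rem}
The theorem does not hold for $p=2$. The symmetric $5\times5$ matrices with zero diagonal then form a simple Lie algebra of
dimension $10$. Let $\la_1,\ldots,\la_5\in K$ be linearly independent over $\F_2$. The commutator with
$\diag(\la_1,\ldots,\la_5)$ is a derivation with the ten eigenvalues $\la_i+\la_j$, where $i<j$. Their span has $16$ elements,
and the complement of a subspace of codimension at least two has at least $12$.
\end{rem}

Our arguments depend on finite dimension, and they bound the nilpotent length but not the derived length.
In the nilpotent case $h(X)=1$, the class is bounded in terms of $\abs{X}$ alone, see \cite{BM2}. This suggests the following question.

\begin{prob*}
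Let $X\subseteq K^\times$ be a finite set containing no punctured plane. Is the derived length of a Lie algebra with a derivation whose
eigenvalues lie in $X$ bounded in terms of $\abs{X}$?
\end{prob*}

\end{document}
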